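\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\bF{\mathbb{F}}
\def\cF{\mathcal{F}}
\def\cP{\mathcal{P}}
\def\cX{\mathcal{X}}
\def\cC{\mathcal{C}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\ueta{\underline{\eta}}
\def\oeta{\overline{\eta}}

\begin{document}

\title{Uniqueness for singular BSDEs and second order BSDEs:\\ a Carleman criterion for the liquidation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The value of a liquidation problem, with or without Knightian uncertainty, is the minimal solution of a (second order) BSDE with terminal value $+\infty$. We prove that there is no other solution if the moments of the price impact and of its inverse satisfy a Carleman condition, and that uniqueness fails in every moment class violating this condition. The same condition gives uniqueness for singular matrix Riccati equations. Under a single probability measure, uniqueness can fail for at most countably many horizons.
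\end{abstract}

\section{Introduction}

An agent has to close a position before a deadline $T$. Given $\vt>1$ and a set $\cP$ of probability measures, she minimizes
\begin{equation}\label{eq:pb}
\sup_{\bP\in\cP}\bE^\bP\left[\int_0^T\left(\eta_s|\dot\cX_s|^\vt+\gamma_s|\cX_s|^\vt\right)ds\right]
\end{equation}
over absolutely continuous adapted processes with $\cX_0=x$ and $\cX_T=0$. Here $\eta>0$ is the price impact and $\gamma\ge0$ weights the risk of the open position. Let $q$ be the conjugate exponent of $\vt$. For a single measure, Ankirchner, Jeanblanc and Kruse \cite{AJK} and Kruse and Popier \cite{KP} solved this problem by means of the singular backward stochastic differential equation (BSDE)
\begin{equation}\label{eq:bsde}
dY_t=\left(\frac{Y_t^q}{(q-1)\eta_t^{q-1}}-\gamma_t\right)dt+dM_t,\qquad \lim_{t\to T}Y_t=+\infty.
\end{equation}
Equations of this type go back to \cite{Pop}. For a non-dominated set $\cP$, Popier and Zhou \cite{PZ} replaced \eqref{eq:bsde} by a second order BSDE (2BSDE). The matrix Riccati equation for several assets is studied in \cite{AKPP}. These existence theorems produce the \emph{minimal} solution. Whether the equation itself characterizes the value is a different question.

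To our knowledge, uniqueness has been proved in two situations. In the first one $\eta$ is bounded and bounded away from zero \cite{GHQ,FSX,FRSX}. In the second one the coefficients are functions of a diffusion and satisfy regularity and growth conditions \cite{GHS,HX,HXZ}. Several of these works allow for dark pools or penalized ambiguity, which we do not consider. Under the integrability assumptions of \cite{AJK,KP,PZ} we know of neither a proof nor a counterexample, and we know of no uniqueness result for the singular 2BSDE.

\medskip
Our main result is Theorem \ref{thm:main}. If $\|\cdot\|_n$ is the norm of $L^n(dt\otimes\bP)$, taken uniformly over $\cP$, then uniqueness is governed by the Carleman condition
\begin{equation}\label{eq:carleman}
\sum_{n\ge1}\left(\|\eta\|_n\,\|\eta^{-1}\|_n\right)^{-1/\vt}=+\infty.
\end{equation}
This condition is sufficient for the BSDE in any filtration and for the 2BSDE, without any regularity of $\eta$. Conversely, every moment class for which the series converges contains a coefficient $\eta$, adapted to a Brownian filtration, for which \eqref{eq:bsde} has infinitely many solutions. Thus \emph{uniqueness is false under the assumptions of \cite{AJK,KP,PZ}}, and the dichotomy has the same form as the Denjoy--Carleman theorem on quasi-analytic classes. For example, the bounds
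$$c\,\big(1+|\log(T-t)|\big)^{-\beta}\le\eta_t\le1\quad\text{for some }c>0$$
guarantee uniqueness if and only if $\beta\le\vt$. Condition \eqref{eq:carleman} remains sufficient when a Lipschitz function of $(y,z)$ is added to the generator of the BSDE (Proposition \ref{prop:lip}), and for the matrix Riccati equation (Proposition \ref{prop:multi}).

For a single measure we also characterize uniqueness for each individual pair $(\eta,\gamma)$. It holds exactly when the value is left-continuous in the deadline (Proposition \ref{prop:criterion}). Consequently it holds for all but countably many horizons, and for every horizon in time-homogeneous Markov models with densities. Finally we show that uniqueness never holds in a Brownian filtration if the terminal value is finite with positive probability and is only prescribed as an almost sure limit (Proposition \ref{prop:finite}). This is why we concentrate on the terminal value $+\infty$.

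\medskip
Non-uniqueness is a Lavrentiev phenomenon: a strategy may not be approximable, in cost, by strategies which stop at a deterministic time before $T$. We were guided by Zhikov's work on weighted Sobolev spaces \cite{Zh98,Zh13}, where the density of smooth functions is disproved by duality for some weights and proved under a growth condition on a product of moments. The construction of solutions from martingales of finite energy is modelled on the trace theory for semilinear partial differential equations \cite{Dyn,MV}. The verification argument is the one of \cite{AJK,KP}.

Section \ref{sec:uniq} contains the main theorem and its proof. In Section \ref{sec:liq} we return to the control problem, first with one asset and then with several. Standard facts on monotone BSDEs and two technical proofs are collected in the Appendix.

\section{Uniqueness for singular BSDEs and 2BSDEs}\label{sec:uniq}

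\subsection{The probabilistic setting}

We treat two frameworks together. In the \emph{classical} one, $(\Omega,\cF,\bF,\bP)$ is any filtered probability space satisfying the usual conditions, and $\cP=\{\bP\}$.

The \emph{uncertain} framework is that of \cite[Section 2.1]{PZ}. The space $\Omega$ consists of continuous paths, with canonical process $X$ and canonical filtration $\bF$. The sets $\cP(t,\omega)$ of semi-martingale measures have an analytic graph and are stable under conditioning and concatenation \cite[Assumption 1]{PZ}. We put $\cP=\cP(0,\omega)$, and $\cP(t,\bP)$ is the set of $\bP'\in\cP$ which agree with $\bP$ on $\cF_t^+$. Under each $\bP$ we use the usual augmentation of $\bF$. In both frameworks $\bE^\bP_t$, or simply $\bE_t$, is the conditional expectation at time $t$.

We need one consequence of the stability assumptions. For Borel $\rho\ge0$ and $t<T$,
\begin{equation}\label{eq:tower}
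\bE^\bP\Big[\esssup_{\bP'\in\cP(t,\bP)}\bE_t^{\bP'}[\rho]\Big]\le\sup_{\bP'\in\cP}\bE^{\bP'}[\rho].
\end{equation}
Indeed, let $\rho_s(\omega)=\sup_{\bP'\in\cP(s,\omega)}\bE^{\bP'}[\rho]$. By \cite[Theorem 2.3]{NvH}, we have $\bE^{\bP'}[\rho|\cF_s]\le\rho_s$ under each $\bP'\in\cP$, and $\bE^\bP[\rho_s]$ is bounded by the right-hand side of \eqref{eq:tower}. Hence the essential supremum is at most $\liminf_n\rho_{t+1/n}$, and Fatou's lemma applies.

\subsection{Assumptions on $\eta$ and $\gamma$}

The processes $\eta>0$ and $\gamma\ge0$ are $\bF$-progressively measurable. We set
$$\lambda_t=\eta_t^{1-q},\qquad U=\int_0^T\big(\eta_t+(T-t)^\vt\gamma_t\big)dt,\qquad
\|\phi\|_n=\sup_{\bP\in\cP}\left(\frac1T\,\bE^\bP\int_0^T|\phi_t|^ndt\right)^{1/n}.$$
The first condition below is that of \cite{KP} and is assumed throughout.
\begin{enumerate}
\item[{\bf A.}] For some $\ell>1$, $\ \sup_{\bP\in\cP}\bE^\bP\int_0^T\big[(\eta_t+(T-t)^\vt\gamma_t)^\ell+\lambda_t\big]dt<+\infty$.
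\item[{\bf C.}] The Carleman condition \eqref{eq:carleman} holds.
\item[{\bf C'.}] There is $\kappa\ge1$ such that for every $r>0$, as $t\to T$,
$$\sup_{\bP\in\cP}\bP\Big(\esssup_{[t,T]}\eta>\kappa\essinf_{[t,T]}\eta\Big)=O\big((T-t)^r\big).$$
\end{enumerate}

\begin{Remark}[On conditions {\bf C} and {\bf C'}]
The norms $\|\cdot\|_n$ increase with $n$, so they are all finite under {\bf C}. Condition {\bf C'} is an alternative which asks for regularity instead of integrability. By Kolmogorov's criterion it holds if, for some $h>0$ and all $r$, $\sup_\bP\bE^\bP|\log\eta_t-\log\eta_s|^r\le C_r|t-s|^{hr}$.
\end{Remark}

\subsection{Definition and main result}

\begin{Def}\label{def:bsde}
Under a given $\bP$, a \emph{super-solution} is a non-negative c\`adl\`ag adapted process $Y$ on $[0,T)$, of class {\rm (D)} on $[0,S]$ for every $S<T$, such that
$$dY_t=\Big(\frac{\lambda_tY_t^q}{q-1}-\gamma_t\Big)dt+dM_t-dK_t$$
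for a local martingale $M$ and a non-decreasing predictable process $K$. It is a \emph{solution} if $K=0$. It is \emph{singular} if $Y_t\to+\infty$ a.s.\ as $t\to T$.
\end{Def}

Solutions on a closed interval $[0,S]$ are defined in the same way. For $S<T$, we write $y^\bP(S,\zeta)$ for the solution on $[0,S]$ with integrable terminal value $\zeta\ge0$ (see Section \ref{app:mono}).

\begin{Def}\label{def:2bsde}
A \emph{singular solution of the 2BSDE} is a process $Y$, adapted to the filtration $\bF^{\cP+}$ of \cite{PZ}, which is a singular super-solution under each $\bP\in\cP$ and satisfies
\begin{equation}\label{eq:rep}
Y_t=\esssup_{\bP'\in\cP(t,\bP)}y_t^{\bP'}(S,Y_S),\qquad\bP\text{-a.s.},\quad t\le S<T.
\end{equation}
\end{Def}

Formula \eqref{eq:rep} expresses the minimality of the processes $K^\bP$. It is derived from the minimality condition in the proof of \cite[Proposition 4]{PZ}. So Definition \ref{def:2bsde} covers all the non-negative solutions with $\xi=+\infty$ considered there. The other components $(Z,M^\bP,K^\bP)$ are determined by the canonical decomposition of $Y$.

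\begin{Thm}\label{thm:main}
\begin{enumerate}
\item[{\rm (i)}] Under {\bf C}, and also under {\bf C'}, the BSDE and the 2BSDE each have at most one singular solution.
\item[{\rm (ii)}] Let $(A_n)$ and $(B_n)$ be non-decreasing sequences in $[1,\infty)$ such that $\sum_n(A_nB_n)^{-1/\vt}<+\infty$. In the filtration of a real Brownian motion there is a process $\eta$ with
$$\|\eta\|_n\le2A_n,\qquad\|\eta^{-1}\|_n\le2B_n,\qquad n\ge1,$$
for which the BSDE with $\gamma=0$ has infinitely many singular solutions. All of them are bounded on $[0,S]$ for each $S<T$.
\end{enumerate}
\end{Thm}

For instance, suppose that $\exp(c\eta^a)$ and $\exp(c\eta^{-b})$ are integrable for some $c>0$. This means $\|\eta\|_n=O(n^{1/a})$ and $\|\eta^{-1}\|_n=O(n^{1/b})$. Hence this assumption guarantees uniqueness if and only if $1/a+1/b\le\vt$.

We denote the pathwise cost of a strategy by
$$\cC_{t,s}(\cX)=\int_t^s\big(\eta_u|\dot\cX_u|^\vt+\gamma_u|\cX_u|^\vt\big)du.$$
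The \emph{feedback of $Y$ from time $t$} is the process $\cX_s=\exp(-\int_t^s\lambda_uY_u^{q-1}du)$. It is non-increasing with values in $[0,1]$.

\begin{Lemma}[Verification]\label{lem:verif}
\begin{enumerate}
\item[{\rm (a)}] Let $\cX$ be the feedback of a super-solution $Y$ from time $t$. Then $Y_s\cX_s^\vt+\cC_{t,s}(\cX)$ is a supermartingale, and $\bE_t[\cC_{t,T}(\cX)]\le Y_t$. If $Y$ is singular, then $\cX_T=0$.
\item[{\rm (b)}] Let $Y$ be a solution on $[0,S]$, and let $\cX$ be bounded, adapted and absolutely continuous with $\cX_t=1$. Then $Y_t\le\bE_t[\cC_{t,S}(\cX)+Y_S|\cX_S|^\vt]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By the product rule, $d(Y|\cX|^\vt+\cC_{t,\cdot})=\Phi\,ds+|\cX|^\vt(dM-dK)$ with
\begin{equation}\label{eq:young}
\Phi=\eta|\dot\cX|^\vt+\vt Y|\cX|^{\vt-1}{\rm sgn}(\cX)\dot\cX+\frac{\lambda Y^q|\cX|^\vt}{q-1}.
\end{equation}
Young's inequality gives $\Phi\ge0$, with equality for the feedback. In case (a) we obtain a non-negative local supermartingale. It is a supermartingale with a.s.\ bounded paths, which forces $\cX_T=0$ when $Y$ explodes. In case (b) we obtain a local submartingale, and the class (D) property allows us to remove the localization.
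\end{proof}

Applying (b) to the linear strategy which vanishes at $S$, and letting $S\to T$, we recover the usual {\it a priori} estimate for every solution:
\begin{equation}\label{eq:apriori}
Y_t\le(T-t)^{-\vt}\,\bE_t[U].
\end{equation}
In the classical framework, let $\cA(t,S)$ be the set of adapted absolutely continuous processes with $\cX_t=1$ and $\cX_S=0$, and define
$$V_t^S=\essinf_{\cX\in\cA(t,S)}\bE_t[\cC_{t,S}(\cX)],\qquad V=V^T.$$
Then $V^S$ is the minimal singular solution with horizon $S$ (see \cite{AJK,KP} and Section \ref{app:mono}).

\subsection{Proof of uniqueness}

After a linear change of time we may assume $T=1$. We put $t_j=1-2^{-j}$ and $I_j=[t_j,t_{j+1})$. Constants $C$ may change from line to line.

\subsubsection{A pathwise Hardy inequality}

In view of Section \ref{sec:multi}, we state the next two lemmas for two positive processes $\ueta\le\oeta$. Condition {\bf C} then refers to $m_n=\|\oeta\|_n\|\ueta^{-1}\|_n\ge1$. For the present proof, $\ueta=\oeta=\eta$. Define
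$$H_t=\frac1{2\sqrt{1-t}}\int_t^1\frac{\ueta_s^{1-q}}{\sqrt{1-s}}\,ds,\qquad
\Gamma_t=\oeta_t\max\big(\ueta_t^{-1},H_t^{\vt-1}\big).$$
The process $H$ is a weighted average of $\ueta^{1-q}$ over $[t,1]$. Thus $\Gamma$ compares the present impact with the future one. It is not adapted, and will only be used in estimates.

\begin{Lemma}\label{lem:hardy}
There is a constant $C$, depending only on $\vt$, such that every absolutely continuous $\cX:[t,1]\to\bR^d$ with $\cX_1=0$ satisfies
$$\int_t^1\frac{\oeta_s}{\Gamma_s}\left(|\dot\cX_s|+\frac{|\cX_s|}{1-s}\right)^\vt ds\le C\int_t^1\ueta_s|\dot\cX_s|^\vt ds.$$
\end{Lemma}

\begin{proof}
The term in $\dot\cX$ is controlled since $\oeta/\Gamma\le\ueta$. For the other one, start from $|\cX_s|\le\int_s^1|\dot\cX_u|du$. H\"older's inequality gives
$$|\cX_s|^\vt\le\big(2(1-s)H_s\big)^{\vt-1}\int_s^1\ueta_u|\dot\cX_u|^\vt\Big(\frac{1-u}{1-s}\Big)^{\frac{\vt-1}2}du.$$
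Divide by $H_s^{\vt-1}(1-s)^\vt$, integrate in $s$, and use Fubini's theorem together with
$$\int_0^u\Big(\frac{1-u}{1-s}\Big)^{\frac{\vt-1}2}\frac{ds}{1-s}\le\frac2{\vt-1}.$$
\end{proof}

\begin{Lemma}\label{lem:tail}
Assume {\bf C}. For every $k>0$ there are numbers $\kappa_j\ge1$, $j\ge1$, such that
$$\sum_j\kappa_j^{-1/\vt}=+\infty,\qquad\sup_{\bP\in\cP}\bE^\bP\int_0^1\oeta_s\1_{\Gamma_s>\kappa_j}ds\le Ce^{-kj}.$$
\end{Lemma}

\begin{proof}
A change of variable gives $H_t=\int_0^1\ueta_{1-u(1-t)}^{1-q}\frac{du}{2\sqrt u}$. For $p\ge4$, Minkowski's inequality yields
$$\|H\|_p\le\|\ueta^{1-q}\|_p\int_0^1u^{-1/p}\frac{du}{2\sqrt u}\le2\|\ueta^{1-q}\|_p.$$
Since $(q-1)(\vt-1)=1$, the Cauchy--Schwarz inequality gives $\|\Gamma\|_n\le2^\vt m_{2n}$ whenever $n(\vt-1)\ge2$.

Fix an integer $n_0\ge\max(2k,2/(\vt-1))$ and put $\kappa_j=e\,2^\vt m_{2n_0j}$. The series $\sum_j\kappa_j^{-1/\vt}$ diverges by {\bf C}, because $(m_n)$ is non-decreasing. By Markov's inequality with exponent $n_0j$, the set $\{\Gamma>\kappa_j\}$ has $dt\otimes\bP$-measure at most $e^{-n_0j}$. The integral in the statement is therefore at most $\|\oeta\|_2\,e^{-n_0j/2}$.
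\end{proof}

\subsubsection{Closing the position before the deadline}

\begin{Lemma}\label{lem:cut}
Assume {\bf C} or {\bf C'}, and let $t<1$ and $\eps>0$. There exist $S\in(t,1)$, a deterministic non-increasing Lipschitz function $\chi$ with $\chi_t=1$ and $\chi=0$ on $[S,1]$, and a random variable $\rho\ge0$ with $\sup_\bP\bE^\bP[\rho]\le\eps$, such that
$$\int_t^1\eta_s|\dot\chi_s\cX_s|^\vt ds\le\eps\int_t^1\eta_s|\dot\cX_s|^\vt ds+\rho$$
for every $\omega$ and every absolutely continuous $\cX:[t,1]\to[0,1]$ with $\cX_1=0$.
\end{Lemma}

\begin{proof}
There are $\kappa_j\ge1$ with $\sum_j\kappa_j^{-1/\vt}=+\infty$ and
\begin{equation}\label{eq:bad}
\sum_j2^{j\vt}\sup_{\bP\in\cP}\bE^\bP\int_{I_j}\eta_s\1_{\Gamma_s>\kappa_j}ds<+\infty.
\end{equation}
Under {\bf C}, this is Lemma \ref{lem:tail} with $k=\vt$. Under {\bf C'}, take $\kappa_j=\kappa$. Outside the event in {\bf C'} for the time $t_j$, we have $\Gamma\le\kappa$ a.e.\ on $I_j$. So \eqref{eq:bad} follows from H\"older's inequality and $\|\eta\|_\ell<\infty$.

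Let $\delta\in(0,1)$ and $J\ge1$ with $t_J\ge t$. Let $\chi=1$ on $[0,t_J]$. On $I_j$, $j\ge J$, let $\chi$ decrease at speed $\delta\kappa_j^{-1/\vt}2^j$ until it reaches zero. As the series diverges, this happens at some $S<1$. On $I_j$ we have $2^j\le1/(1-s)$. We use Lemma \ref{lem:hardy} where $\Gamma_s\le\kappa_j$, and the bound $\cX\le1$ elsewhere:
$$\int_t^1\eta_s|\dot\chi_s\cX_s|^\vt ds\le C\delta^\vt\int_t^1\eta_s|\dot\cX_s|^\vt ds+\sum_{j\ge J}2^{j\vt}\int_{I_j}\eta_s\1_{\Gamma_s>\kappa_j}ds.$$
Call the last sum $\rho$, and take $\delta$ small and $J$ large.
\end{proof}

\subsubsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm (i)}]
Let $Y$ and $Y'$ be singular solutions of the 2BSDE. Fix $\bP\in\cP$ and $t<1$, and let $\cX$ be the feedback of $Y$ from time $t$. By Lemma \ref{lem:verif} (a), $\cX_1=0$ and $\bE^{\bP'}_t[\cC_{t,1}(\cX)]\le Y_t$ under every $\bP'\in\cP$. For $\delta>0$ choose $C_\delta$ such that
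\begin{equation}\label{eq:split}
(a+b)^\vt\le(1+\delta)a^\vt+C_\delta b^\vt,\qquad a,b\ge0.
\end{equation}
With $S$, $\chi$ and $\rho$ from Lemma \ref{lem:cut},
$$\cC_{t,S}(\chi\cX)\le(1+\delta+C_\delta\eps)\,\cC_{t,1}(\cX)+C_\delta\rho.$$
The process $\chi\cX$ vanishes at $S$. So for every $\bP'\in\cP(t,\bP)$, Lemma \ref{lem:verif} (b) gives
$$y_t^{\bP'}(S,Y'_S)\le(1+\delta+C_\delta\eps)Y_t+C_\delta\,\bE_t^{\bP'}[\rho].$$
Take the essential supremum over $\bP'$. By \eqref{eq:rep} and \eqref{eq:tower},
$$\bE^\bP\big[(Y'_t-Y_t)^+\big]\le(\delta+C_\delta\eps)\,\bE^\bP[Y_t]+C_\delta\eps.$$
Letting $\eps\to0$ and then $\delta\to0$, we get $Y'_t\le Y_t$. Symmetry and right-continuity give $Y=Y'$. For the BSDE the proof is the same with $\bP'=\bP$.
\end{proof}

The equation need not come from a control problem. The next extension is proved in Section \ref{app:lip}.

\begin{Prop}\label{prop:lip}
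In the classical framework, let $W$ be an $\bF$-Brownian motion. Let $g(t,y,z)$ be progressively measurable and uniformly Lipschitz in $(y,z)$, with $g(t,0,0)=\gamma_t$. Under {\bf C} or {\bf C'}, the equation
$$dY_t=\Big(\frac{\lambda_tY_t^q}{q-1}-g(t,Y_t,Z_t)\Big)dt+Z_tdW_t+dM_t,\qquad\lim_{t\to T}Y_t=+\infty,$$
where $M$ is a local martingale orthogonal to $W$, has at most one non-negative solution such that, for some $p>1$, $\sup_{[0,S]}Y\in L^p$ for all $S<T$.
\end{Prop}

\subsection{Existence of several solutions}

We now work in the classical framework. A non-negative martingale $N$ on $[0,T)$ has \emph{finite energy} if
$$\bE\int_0^T\lambda_tN_t^q\,dt<+\infty.$$
It need not be uniformly integrable. If $\cX$ is a feedback from time $0$, then
\begin{equation}\label{eq:ibp}
\bE[N_S\cX_S]=\bE[N_0]+\bE\int_0^SN_t\dot\cX_t\,dt,\qquad S<T.
\end{equation}
This quantity is non-increasing in $S$. We denote its limit at $T$ by $\langle N,\cX\rangle$.

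\subsubsection{Adding a martingale to a solution}

\begin{Lemma}\label{lem:add}
Let $Y$ be a solution, $\cX$ its feedback from time $0$, and $N$ a martingale of finite energy with $\langle N,\cX\rangle>0$. For every $c>0$ there is a solution $Y^c\ne Y$ with $Y\le Y^c\le Y+cN$. In particular there are infinitely many solutions between $Y$ and $Y+N$.
\end{Lemma}

\begin{proof}
We may assume $\bE[N_0]=1$. Let $S_n\uparrow T$ and $Y^n=y^\bP(S_n,Y_{S_n}+cN_{S_n})$. By comparison $Y^n\ge Y$. Hence $Y^n-Y$ is a submartingale, and $Y^n\le Y+cN$ on $[0,S_n]$. Comparing at time $S_n$, we get $Y^{n+1}\le Y^n$. The limit $Y^c$ is a solution between $Y$ and $Y+cN$.

Let $\cX^n$ be the feedback of $Y^n$, stopped at $S_n$. We apply Lemma \ref{lem:verif} (a) to $Y^n$, then (b) to $Y$, and then Jensen's inequality:
\begin{align}
\bE[Y_0^n]&\ge\bE\big[\cC_{0,S_n}(\cX^n)+(Y_{S_n}+cN_{S_n})(\cX^n_{S_n})^\vt\big]\nonumber\\
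&\ge\bE[Y_0]+c\,\big(\bE[N_{S_n}\cX^n_{S_n}]\big)^\vt.\label{eq:gain}
\end{align}
Suppose that $Y^c=Y$. Then $\dot\cX^n\to\dot\cX$ almost everywhere. By the first line, $(\dot\cX^n)$ is bounded in $L^\vt(\eta\,dt\otimes\bP)$, so it converges weakly in this space. Finite energy means that $N/\eta$ belongs to the dual space. By \eqref{eq:ibp}, $\bE[N_{S_n}\cX^n_{S_n}]\to\langle N,\cX\rangle>0$. This contradicts \eqref{eq:gain}, since $\bE[Y_0^n]\to\bE[Y_0]$.

The last assertion follows because $Y^c\to Y$ as $c\to0$.
\end{proof}

\subsubsection{The counterexample}

In the market below, the impact is high up to a random time. It is then very low during one dyadic interval, and equal to $1$ afterwards. The cheap interval comes almost surely, but it may come arbitrarily late.

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm (ii)}]
We keep $T=1$ and write $h_j=2^{-j-1}$ for the length of $I_j$.

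\medskip\noindent{\bf Step 1. The levels.} For $j\ge0$ put
$$a_j=\inf_{n\ge1}A_n2^{j/(2n)},\qquad b_j=\inf_{n\ge1}B_n2^{j/(2n)},\qquad w_j=(a_jb_j)^{-1/\vt}.$$
Then $1\le a_j\le a_{j+1}\le\sqrt2\,a_j$ and
\begin{equation}\label{eq:mom}
\sum_jh_ja_j^n\le A_n^n\sum_j2^{-1-j/2}\le2A_n^n.
\end{equation}
The same holds for $(b_j)$ with $B_n$.

We claim that $\sum_jw_j<\infty$. The sequence $u_n=(A_nB_n)^{-1/\vt}$ is non-increasing. Keeping the smaller of the two indices in the infima defining $a_j$ and $b_j$, we find
$$w_j\le\sup_nu_n2^{-j/(2\vt n)}\le\sum_{i\ge0}u_{2^i}\,2^{-j2^{-i}/(4\vt)}.$$
Hence $\sum_jw_j\le C\sum_i2^iu_{2^i}$, which is finite by Cauchy's condensation test.

\medskip\noindent{\bf Step 2. The coefficient.} Let
$$\pi_j=h_j^{\vt-1}b_jw_j=h_j^{\vt-1}b_j^{1/q}a_j^{-1/\vt}.$$
The ratio $\pi_{j+1}/\pi_j$ lies between $2^{1-\vt-1/(2\vt)}$ and $2^{1-\vt+1/(2q)}<1$. Fix an integer $J$, to be chosen below. The constants $C$ will not depend on it.

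For $j\ge J$, let $E_j$ be an event of probability $\pi_{j+1}/\pi_j$ determined by $W_{t_{j+1}}-W_{t_j}$. Put $G_J=\Omega$ and $G_{j+1}=G_j\cap E_j$. Then $G_j\in\cF_{t_j}$ and $\bP(G_j)=\pi_j/\pi_J\to0$. For $t\in I_j$ define
$$\eta_t=\begin{cases}a_j&\text{on }G_j,\text{ if }j\ge J,\\ 1/b_j&\text{on }G_{j-1}\setminus G_j,\text{ if }j>J,\\ 1&\text{otherwise.}\end{cases}$$
We have $1/b_j\le\eta\le a_j$ on $I_j$. So \eqref{eq:mom} gives the moment bounds and Condition {\bf A}. Moreover $U$ is bounded, and by \eqref{eq:apriori} every solution is bounded on $[0,S]$ for $S<1$.

\medskip\noindent{\bf Step 3. Waiting is cheap.} Let $\Sigma_J=\sum_{j\ge J}w_j$. Starting from time $t_J$, wait for the first $j$ such that $G_j$ fails, and close the position at constant speed during $I_j$. This strategy belongs to $\cA(t_J,1)$ and its cost is independent of $\cF_{t_J}$. Thus
$$V_{t_J}\le\sum_{j>J}\frac{\pi_{j-1}}{\pi_J}\,\frac{h_j^{1-\vt}}{b_j}\le\frac{C\,\Sigma_J}{\pi_J}.$$

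\medskip\noindent{\bf Step 4. A martingale of finite energy.} The formula $N_t=\bP(G_j|\cF_t)/\bP(G_j)$, for $t\le t_j$ and $j\ge J$, consistently defines a martingale on $[0,1)$. It equals $1$ on $[0,t_J]$. For $t\in I_j$ with $j\ge J$, it vanishes outside $G_j$ and is at most $\pi_J/\pi_{j+1}$. Since $a_j\pi_j=(h_j/w_j)^{\vt-1}$,
$$\bE_{t_J}\int_{t_J}^1\lambda_tN_t^q\,dt\le\sum_{j\ge J}h_j\Big(\frac{\pi_J}{a_j\pi_{j+1}}\Big)^{q-1}\le C\,\pi_J^{q-1}\Sigma_J.$$

Let $\cX$ be the feedback of $V$ from time $0$, and note that $\cX_{t_J}>0$. By H\"older's inequality and Lemma \ref{lem:verif} (a), for $S\in(t_J,1)$,
\begin{align*}
\bE_{t_J}[N_S\cX_S]&=\cX_{t_J}+\bE_{t_J}\int_{t_J}^SN_t\dot\cX_t\,dt\\
&\ge\cX_{t_J}\Big(1-V_{t_J}^{1/\vt}\big(C\pi_J^{q-1}\Sigma_J\big)^{1/q}\Big)\ge\cX_{t_J}(1-C\,\Sigma_J).
\end{align*}
For $J$ large we get $\langle N,\cX\rangle>0$. Lemma \ref{lem:add} provides infinitely many solutions above $V$, and they are singular because $V$ is.
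\end{proof}

Taking $A_n=1$ and $B_n=n^\beta$ with $\beta>\vt$ gives $a_j=1$ and $b_j\le\sqrt2\,j^\beta$ for $j\ge1$. This is the logarithmic example of the Introduction.

\subsection{Discussion and comparison with \cite{KP,PZ}}

The existence results of \cite{KP,PZ} allow for more general terminal values and generators than Theorem \ref{thm:main}. In both directions uniqueness fails even with bounded coefficients.

\begin{Prop}\label{prop:finite}
In the classical framework, assume that $\bF$ carries a Brownian motion $W$. Let $Y$ be a solution with $\bP(\limsup_{t\to T}Y_t<\infty)>0$. Then there are infinitely many solutions, each of which a.s.\ coincides with $Y$ on a random neighbourhood of $T$.
\end{Prop}

\begin{proof}
Let $\cX$ be the feedback of $Y$ from time $0$. Since $\int_0^T\lambda_tdt<\infty$, the event $F=\{\cX_T\ge\eps\}$ has positive probability for some $\eps>0$. Choose $0=s_0<s_1<\dots$ tending to $T$ with $\sum_j2^{jq}\,\bE\int_{s_j}^T\lambda_tdt<\infty$.

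Under $\bP(\cdot|F)$, the conditional law of $W_{s_{j+1}}-W_{s_j}$ given $\cF_{s_j}$ has no atom. Using conditional medians, we construct decreasing events $G_j\in\cF_{s_j}$ such that $G_0=\Omega$ and
$$\bP(G_{j+1}\cap F|\cF_{s_j})=\tfrac12\,\bP(G_j\cap F|\cF_{s_j}).$$
Then $N_t=2^j\,\bP(G_j\cap F|\cF_t)$, for $t\le s_j$, defines a martingale. It is at most $2^j$ on $[0,s_j]$, so it has finite energy. It vanishes on $\{\cX_t<\eps\}$, so $\langle N,\cX\rangle\ge\eps\,\bP(F)$, and $N$ vanishes near $T$ on $F^c$. It also vanishes near $T$ on $F$, because $\bP(G_j\cap F)\to0$. We conclude by Lemma \ref{lem:add}.
\end{proof}

For the generator, monotonicity and two-sided power bounds are not enough. Let $h(u)=\max(u^2/2,\min(u^2,u))$ and $f(t,y)=-(T-t)^{-2}h((T-t)y)$ for $y\ge0$. Then $f$ is decreasing in $y$ and $y^2/2\le-f\le y^2$. Yet $y_t=c/(T-t)$ solves $\dot y=-f(t,y)$ for every $c\in[1,2]$.

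\section{Liquidation problem}\label{sec:liq}

\subsection{The standard formulation: dependence on the deadline}

In the classical framework, let $v(S)=\bE[V_0^S]$ be the cost of closing one unit before $S\in(0,T]$. This function is finite and non-increasing. Only Condition {\bf A} is assumed here.

\begin{Prop}\label{prop:criterion}
Let $\cX$ be the optimal strategy, that is, the feedback of $V$ from time $0$. The following are equivalent.
\begin{enumerate}
\item[{\rm (a)}] The process $V$ is the only singular solution.
\item[{\rm (b)}] The function $v$ is left-continuous at $T$.
\item[{\rm (c)}] Every martingale $N$ of finite energy satisfies $\langle N,\cX\rangle=0$.
\end{enumerate}
If they fail, there are infinitely many singular solutions.
\end{Prop}

\begin{proof}
Let $Y$ be a singular solution. By Lemma \ref{lem:verif}, $V\le Y\le V^S$ on $[0,S)$ for all $S<T$. Put
$$\beta=\frac{\lambda(Y^q-V^q)}{(q-1)(Y-V)}\1_{Y>V}.$$
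Then $(Y_t-V_t)\exp(-\int_0^t\beta_sds)$ is a non-negative local martingale. So $Y=V$ as soon as $\bE[Y_0]\le v(T)$. This proves that (b) implies (a). Conversely, the decreasing limit of $V^S$ as $S\uparrow T$ is a solution above $V$. Hence (a) implies (b).

If (c) fails, Lemma \ref{lem:add} gives infinitely many singular solutions. It remains to show that (c) implies (a). Let $\cX'$ be the feedback of $Y$ from time $0$, and set
$$\Pi=Y(\cX')^{\vt-1}=\eta|\dot\cX'|^{\vt-1}.$$
By the product rule, $\Pi+\int_0^\cdot\gamma_s(\cX'_s)^{\vt-1}ds$ is a martingale on $[0,T)$. Therefore
$$N_t=\Pi_t-\bE_t\int_t^T\gamma_s(\cX'_s)^{\vt-1}ds$$
is a non-negative martingale. It has finite energy since $\lambda\Pi^q=\eta|\dot\cX'|^\vt$. By (c), $\bE[\Pi_S\cX_S]\to0$ as $S\to T$. Integration by parts, H\"older's inequality and Lemma \ref{lem:verif} (a) give
$$\bE[Y_0]=\bE\int_0^T\Big(\eta_s|\dot\cX'_s|^{\vt-1}|\dot\cX_s|+\gamma_s(\cX'_s)^{\vt-1}\cX_s\Big)ds\le\bE[Y_0]^{1/q}\,v(T)^{1/\vt}.$$
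Thus $\bE[Y_0]\le v(T)$ and $Y=V$.
\end{proof}

A martingale $N$ can be read as the density process of another model, possibly singular with respect to $\bP$ at time $T$. Condition (c) says that the optimal strategy also closes the position in all such models of finite energy.

\begin{Prop}\label{prop:generic}
\begin{enumerate}
\item[{\rm (i)}] For all $S\in(0,T]$ outside a countable set, the BSDE with horizon $S$ has a unique singular solution.
\item[{\rm (ii)}] Let $\eta_t$ and $\gamma_t$ be fixed Borel functions of $\Xi_t$, where $\Xi$ is a c\`adl\`ag time-homogeneous $\bF$-Markov process with Polish state space and Borel transition function. Assume that the laws of $\Xi_t$, $t>0$, are absolutely continuous with respect to one probability measure $\mu$. Then uniqueness holds for every horizon $S\le T$.
\end{enumerate}
\end{Prop}

\begin{proof}
The monotone function $v$ has at most countably many jumps. This gives (i).

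For (ii) we use a time shift, as is customary for parabolic equations. The process $V^S$ is built from conditional expectations by Picard iterations and monotone limits (Section \ref{app:mono}). So there is a Borel function $u$, not depending on $S$, with $V_t^S=u(S-t,\Xi_t)$ a.s. Translations in time are continuous in $L^1_{\rm loc}(dt\otimes\mu)$. Applying this to $\arctan u$ shows that $V^{S-h}\to V^S$ in $dt\otimes\bP$-measure on compact subintervals of $[0,S)$, as $h\downarrow0$. The decreasing limit of $V^{S-h}$ is a solution, so by right-continuity it equals $V^S$. Hence $v$ is left-continuous at $S$.
\end{proof}

\subsection{The problem with several assets}\label{sec:multi}

Let now $\eta_t$ be a positive definite and $\gamma_t$ a positive semi-definite symmetric $d\times d$ matrix. For $\bR^d$-valued strategies the cost is
$$\cC_{t,s}(\cX)=\int_t^s\big(|\eta_u^{1/\vt}\dot\cX_u|^\vt+|\gamma_u^{1/\vt}\cX_u|^\vt\big)du.$$
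Let $\ueta\le\oeta$ be the extreme eigenvalues of $\eta$. In {\bf A}, {\bf C} and the definition of $U$, we replace $\eta$, $\eta^{-1}$, $\lambda$ and $\gamma$ by their operator norms. For $\vt=2$ and a single measure, the associated equation is
\begin{equation}\label{eq:riccati}
dY_t=(Y_t\eta_t^{-1}Y_t-\gamma_t)\,dt+dM_t.
\end{equation}
A singular solution of \eqref{eq:riccati} is symmetric positive semi-definite and of class (D) on each $[0,S]$, $S<T$, and its smallest eigenvalue tends to $+\infty$ at $T$.

Optimal positions need no longer be bounded, so Lemma \ref{lem:cut} does not apply. The following substitute is proved in Section \ref{app:multi}.

\begin{Lemma}\label{lem:multi}
Assume {\bf C}, and let $t<T$ and $\eps>0$. There exist $S\in(t,T)$, a random variable $\rho\ge0$ with $\sup_\bP\bE^\bP[\rho]\le\eps$, and a deterministic non-anticipative map $\cX\mapsto\widetilde\cX$, defined on absolutely continuous paths on $[t,T]$ with $|\cX_t|\le1$ and $\cX_T=0$, with the following properties. The path $\widetilde\cX$ is absolutely continuous, bounded by a fixed constant, starts from $\cX_t$ and vanishes on $[S,T]$. Moreover
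$$\cC_{t,S}(\widetilde\cX)\le(1+\eps)\,\cC_{t,T}(\cX)+\rho.$$
\end{Lemma}

\begin{Prop}\label{prop:multi}
Assume {\bf C}.
\begin{enumerate}
\item[{\rm (i)}] Let $J^S(x)$ be the infimum of $\sup_{\bP\in\cP}\bE^\bP[\cC_{0,S}(\cX)]$ over adapted strategies with $\cX_0=x$ and $\cX_S=0$ quasi-surely. Then $J^S(x)\to J^T(x)$ as $S\uparrow T$.
\item[{\rm (ii)}] In the classical framework with $\vt=2$, the Riccati equation \eqref{eq:riccati} has at most one singular solution.
\end{enumerate}
\end{Prop}

\begin{proof}
By homogeneity we may take $|x|\le1$. The map $S\mapsto J^S(x)$ is non-increasing, and Lemma \ref{lem:multi} gives $J^S(x)\le(1+\eps)J^T(x)+\eps$ for some $S<T$. This proves (i).

For a solution $Y$ of \eqref{eq:riccati}, the drift of $\cX^\top Y\cX+\cC_{t,\cdot}(\cX)$ is $|\eta^{1/2}(\dot\cX+\eta^{-1}Y\cX)|^2$. So the proof of Lemma \ref{lem:verif} applies, with the feedback $\dot\cX=-\eta^{-1}Y\cX$, $\cX_t=x$. Let $Y$ and $Y'$ be singular solutions and let $\cX$ be the feedback of $Y$. It tends to zero at $T$. It is absolutely continuous on $[t,T]$ because its cost is finite and $\ueta^{-1}$ is integrable. Hence
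$$x^\top Y'_tx\le\bE_t[\cC_{t,S}(\widetilde\cX)]\le(1+\eps)\,x^\top Y_tx+\bE_t[\rho].$$
Let $\eps\to0$ and exchange $Y$ and $Y'$.
\end{proof}

Condition {\bf C} is sharp here too: multiply the coefficient of Theorem \ref{thm:main} (ii) by the identity matrix.

\subsubsection*{Discussion of some examples}

Proposition \ref{prop:generic} (ii) covers geometric Brownian motions, exponential Ornstein--Uhlenbeck processes and square-root diffusions, as soon as {\bf A} holds. Under uncertainty, consider the coefficient $\eta=\eta_0\exp(X-\frac12\langle X\rangle)$ of \cite{PZ}, with bounded drift and volatility. Its moments grow too fast for {\bf C} in general, but it satisfies {\bf C'}. Its 2BSDE therefore has at most one singular solution, for every $\gamma$ satisfying {\bf A}.

\section{Appendix: monotone BSDEs and technical proofs}

\subsection{Results for monotone BSDE}\label{app:mono}

We recall some standard facts (see \cite{KP2,KP}). Let $\gamma$ be integrable on $[0,S]\times\Omega$. A solution on $[0,S]$ with integrable terminal value $\zeta\ge0$ is the c\`adl\`ag version of a non-negative process satisfying
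\begin{equation}\label{eq:mild}
Y_t=\bE_t\Big[\zeta+\int_t^S\Big(\gamma_s-\frac{\lambda_sY_s^q}{q-1}\Big)ds\Big],
\end{equation}
all terms being integrable. This identity passes to monotone limits of solutions with $L^1$-bounded data. If $\gamma\le\gamma'$ and $\lambda\ge\lambda'$, Tanaka's formula shows that $(Y-Y')^+$ is a submartingale. This gives comparison and uniqueness.

For bounded $\zeta$, $\gamma$ and $\lambda$, a solution is obtained by Picard iteration after truncating the generator in $y$. The bound on $\lambda$, and then the bounds on $\zeta$ and $\gamma$, are removed by monotone limits.

Let $Y^L$ be the solution on $[0,T]$ with terminal value $L$ and with $\gamma\wedge L$ in place of $\gamma$. By \eqref{eq:mild}, $Y^L_t\to L$ as $t\to T$. Projecting a strategy onto $[0,1]$ does not increase its cost, so Lemma \ref{lem:verif} (b) gives $Y^L\le V$. The increasing limit of $Y^L$ is thus a singular solution below $V$. By Lemma \ref{lem:verif} (a), every singular solution is above $V$. Hence $V$ is the minimal singular solution.

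\subsection{Proof of Proposition \ref{prop:lip}}\label{app:lip}

Let $T=1$, and let $(Y,Z,M)$ and $(Y',Z',M')$ be two solutions. There are bounded processes $a,b,a',b'$ with
$$g(\cdot,Y,Z)=\gamma+aY+bZ,\qquad g(\cdot,Y',Z')-g(\cdot,Y,Z)=a'(Y'-Y)+b'(Z'-Z).$$
Let $\bQ$ and $\bQ'$ have densities $\cE(\int b\,dW)$ and $\cE(\int b'dW)$. These densities and their inverses have all moments. Fix $t<1$ and let $\cX$ be the feedback of $Y$ from time $t$.

\medskip\noindent{\bf Step 1. The cost of $\cX$ is $\bQ'$-integrable.} Put $\Lambda=\exp(\int_0^\cdot a_sds)$. Under $\bQ$, the process $\Lambda Y$ is a singular solution in the sense of Definition \ref{def:bsde} for the coefficients $(\Lambda\eta,\Lambda\gamma)$, and its feedback is $\cX$. Define
$$\Pi_s=\Lambda_sY_s\cX_s^\vt,\qquad\Psi_s=\int_t^s\Lambda_u\eta_u|\dot\cX_u|^\vt du.$$
By Lemma \ref{lem:verif}, $\cX_1=0$ and $\Pi+\Psi$ is a $\bQ$-supermartingale.

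Let $s_j=1-(1-t)2^{-j}$ and $p\in(1,\ell)$. By \eqref{eq:apriori} under $\bQ$ and Doob's inequality, the $L^p(\bQ)$-norm of $\sup_{[t,s_{j+1}]}\Pi$ is at most $C2^{j\vt}$. By Garsia's lemma \cite[VI.99]{DM}, the same is true for
$$\zeta_j=\Pi_{s_{j+1}}+\Psi_{s_{j+1}}-\Psi_{s_j}.$$
Let $R$ be the density process of $\bQ'$ with respect to $\bQ$. The exponential martingale inequality gives, for some $c>0$,
$$\bQ\big(R_{s_{j+1}}>(1+2^{-j/4})R_{s_j}\big)\le\exp(-c\,2^{j/2}).$$
Use H\"older's inequality on this event and the supermartingale property for the remaining term:
$$\bE^{\bQ'}[\zeta_j]=\bE^\bQ[R_{s_{j+1}}\zeta_j]\le(1+2^{-j/4})\,\bE^{\bQ'}[\Pi_{s_j}]+C2^{-j}.$$
It follows first that $\bE^{\bQ'}[\Pi_{s_j}]$ is bounded. Summing over $j$ then gives $\bE^{\bQ'}[\Psi_1]<\infty$.

\medskip\noindent{\bf Step 2. Comparison.} The proof of Lemma \ref{lem:cut} uses only {\bf C} or {\bf C'} and a moment of $\eta$ of order larger than one. By H\"older's inequality these hold under $\bQ'$. Take $\chi$ and $\rho$ from this lemma under $\bQ'$, and let $\alpha=\chi\dot\cX+\dot\chi\cX$ be the derivative of $\chi\cX$. Put $\Lambda'=\exp(\int_t^\cdot a'_sds)$.

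We apply the inequality $\Phi\ge0$ from \eqref{eq:young} to $(Y',\chi\cX)$, and the equality $\Phi=0$ to $(Y,\cX)$. Since $\alpha\le\chi\dot\cX$, the $\bQ'$-drift of $\Lambda'(Y'-Y)(\chi\cX)^\vt$ is at least $-\Lambda'\eta(|\alpha|^\vt-|\chi\dot\cX|^\vt)$. This process is of class (D) on $[t,S]$ and vanishes at $S$. By \eqref{eq:split} and Lemma \ref{lem:cut},
$$\bE^{\bQ'}\big[(Y'_t-Y_t)^+\big]\le C(\delta+C_\delta\eps)\,\bE^{\bQ'}[\Psi_1]+CC_\delta\eps.$$
Let $\eps\to0$, then $\delta\to0$, and exchange the two solutions.\hfill$\square$

\subsection{Proof of Lemma \ref{lem:multi}}\label{app:multi}

Let $T=1$. The cut-off is now driven by a clock which advances both with time and with the trading volume. Put
$$r=\frac{1+\vt}2,\qquad b=2\vt+\frac{2\vt+1}{\ell-1},$$
and fix $m\ge2$ with $m(r-1)\ge b+1$. Take $(\kappa_j)$ from Lemma \ref{lem:tail} with $k=m\vt+1$. Let $\delta'\in(0,1)$, and let $J\ge1$ be an integer with $e^J\ge1/(1-t)$. The constants $C$ below depend neither on $\delta'$, nor on $J$, nor on the path.

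\medskip\noindent{\bf Step 1. Construction.} Define $R$ and $D$ on $[t,1)$ by
$$\dot R_s=|\dot\cX_s|\wedge R_s^m+(1-s)^{-2},\quad R_t=e^J,\qquad D_s=\int_t^s(|\dot\cX_u|-R_u^m)^+du.$$
The right-hand side of the differential equation is locally Lipschitz in $R$ and bounded by a locally integrable function. So $R$ is well defined and non-anticipative. Moreover $R_s\ge1/(1-s)$ and $|\cX_s|\le R_s+D_s$.

Let $\Theta$ be the continuous function on $[J,\infty)$ with $\Theta(J)=1$ which decreases at speed $\delta'\kappa_j^{-1/\vt}$ on $[j,j+1]$ until it reaches zero, and then stays there. By Lemma \ref{lem:tail} it reaches zero at a finite point $J'$. Let $\sigma=\inf\{s:D_s\ge R_s\}\wedge1$, so that $|\cX|\le2R$ up to $\sigma$.

Up to $\sigma$ we set $\widetilde\cX_s=\Theta(\log R_s)\cX_s$. If $\sigma<1$, then $\widetilde\cX$ goes from $\widetilde\cX_\sigma$ to zero at constant velocity, in time $1/(2R_\sigma)\le(1-\sigma)/2$, and stays there. We have $|\widetilde\cX|\le2e^{J'}$, and $\widetilde\cX$ vanishes after $S=1-e^{-J'}/2$.

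\medskip\noindent{\bf Step 2. The cost before $\sigma$.} Multiplication by $\Theta(\log R)$ does not increase the risk term. It creates an additional velocity of norm $u_s$. When $j\le\log R_s<j+1$,
$$u_s\le\delta'\kappa_j^{-1/\vt}|\cX_s|\frac{\dot R_s}{R_s}\le\delta'\kappa_j^{-1/\vt}\min\Big(2|\dot\cX_s|+\frac{|\cX_s|}{1-s},\ 4R_s^m\Big).$$
Use the first bound and Lemma \ref{lem:hardy} where $\Gamma_s\le\kappa_j$, and the second bound elsewhere:
$$\int_t^\sigma\oeta_su_s^\vt ds\le C(\delta')^\vt\,\cC_{t,1}(\cX)+\rho_1,\qquad\rho_1=C\sum_{j\ge J}e^{m\vt j}\int_0^1\oeta_s\1_{\Gamma_s>\kappa_j}ds.$$
By the choice of $k$, we have $\sup_\bP\bE^\bP[\rho_1]\le Ce^{-J}$. Then \eqref{eq:split} gives
\begin{equation}\label{eq:before}
\cC_{t,\sigma}(\widetilde\cX)\le\big(1+\delta+CC_\delta(\delta')^\vt\big)\,\cC_{t,1}(\cX)+C_\delta\rho_1.
\end{equation}

\medskip\noindent{\bf Step 3. The cost after $\sigma$.} Suppose that $\sigma<1$ and $j\le\log R_\sigma<j+1$. During the last trade the speed is at most $4R_\sigma^2$, and $|\widetilde\cX_s|\le2R_\sigma\le4R_\sigma^2(1-s)$. Thus
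$$\cC_{\sigma,1}(\widetilde\cX)\le Ce^{2\vt j}U\le C\big(e^{-j}U^\ell+e^{bj}\big),$$
where the last inequality is obtained by comparing $U^{\ell-1}$ with $e^{(2\vt+1)j}$.

We show that the original path pays for the term $e^{bj}$. Let $\tau$ be the first time $s\ge t$ with $R_s\ge e^{j-1}$. Then $D_\tau\le e^{j-1}$ and $D_\sigma\ge e^j$, so $D_\sigma-D_\tau\ge1$. On $[\tau,\sigma]$, the function $D$ only grows where $|\dot\cX|>e^{m(j-1)}$. Therefore
$$e^{m(r-1)(j-1)}\le\int_t^1|\dot\cX_s|^rds\le\cC_{t,1}(\cX)+\int_0^1\ueta_s^{-r/(\vt-r)}ds.$$
Since $m(r-1)\ge b+1$ and $j\ge J$, we obtain
\begin{equation}\label{eq:after}
\cC_{\sigma,1}(\widetilde\cX)\le Ce^{-J}\,\cC_{t,1}(\cX)+\rho_2,\qquad\rho_2=Ce^{-J}\Big(U^\ell+\int_0^1\ueta_s^{-r/(\vt-r)}ds\Big).
\end{equation}
By {\bf A} and {\bf C}, $\sup_\bP\bE^\bP[\rho_2]\le Ce^{-J}$.

Add \eqref{eq:before} and \eqref{eq:after}, and put $\rho=C_\delta\rho_1+\rho_2$. Choosing successively $\delta$ small, $\delta'$ small and $J$ large completes the proof.\hfill$\square$

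\end{document}
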